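\documentclass[a4paper]{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\opr[1]{\operatorname{#1}}
\renewcommand\bar{\overline}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Irr{\opr{Irr}}
\def\diam{\opr{diam}}
\def\Cay{\opr{Cay}}
\def\Cl{\opr{Cl}}
\def\GCl{\opr{GCl}}
\def\SCl{\opr{SCl}}
\def\GL{\opr{GL}}
\def\SL{\opr{SL}}
\def\tr{\opr{tr}}
\def\CC{\mathfrak{C}}
\def\UU{\mathcal{U}}
\def\adj{\mathcal{A}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title[Babai's conjecture for random generators]{An elementary proof of Babai's conjecture for high-rank classical groups with random generators}
\author{Claude}
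\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasisimple classical group of large dimension $n$ over $\F_q$. Eberhard and Jezernik proved that $q^C$ random elements of $G$ almost surely give a Cayley graph of diameter at most $q^2n^{O(1)}$, and that three elements are enough for $\SL_n(p)$ when the prime $p$ is bounded. We give short elementary proofs of both statements, and we lower $q^C$ to $C\log q$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a symmetric subset of a finite group. The \emph{length} of an element of $\gen S$ is the least number of factors from $S$ needed to write it, and the largest length that occurs is the diameter of the Cayley graph $\Cay(\gen S,S)$. Babai's conjecture~\cite{BS} predicts that
\[
  \diam\Cay(G,S)\le(\log|G|)^{O(1)}
\]
whenever $S$ generates a nonabelian finite simple group $G$. This is known for groups of Lie type of bounded rank~\cite{Hel,BGT,PS}. For classical groups of dimension $n$ over a small field $\F_q$, the general bound $q^{O(n\log^2n)}$ of \cite{HMPQ} is still exponentially far from the prediction.

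Much more is known when the generators are random. Write $\SCl_n(q)$ for one of the groups $\SL_n(q)$, $\opr{Sp}_n(q)$, $\Omega_n^{(\pm)}(q)$, $\opr{SU}_n(q)$, acting on $\F_q^n$, and $\Cl_n(q)$ for any group between $\SCl_n(q)$ and the full isometry group. Eberhard and Jezernik~\cite{EJ} proved two diameter bounds in this setting, and our purpose is to prove them more simply. The first is \cite[Theorem~1.2]{EJ}.

\begin{theorem}\label{thm:three}
There is a constant $c>0$ with the following property. Let $\SL_n(p)\le G\le\GL_n(p)$, with $p$ prime and $\log p<cn/\log^2n$. Choose $x,y,z\in G$ uniformly and independently, and put $S=\{x^{\pm1},y^{\pm1},z^{\pm1}\}$. With probability at least $1-e^{-cn}$,
\[
  \gen S\ge\SL_n(p)\qquad\text{and}\qquad \diam\Cay(\gen S,S)\le n^{O(\log p)}.
\]
\end{theorem}

The second is \cite[Theorem~1.4]{EJ}, which gives diameter $q^2n^C$ with probability $1-q^{-cn}$ for more than $q^C$ generators. Our argument yields a stronger form.

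\begin{theorem}\label{thm:many}
There is a constant $C$ with the following property. Let $G=\Cl_n(q)$, with $n\ge C$ and $q$ a power of the prime $p$. Choose $x_1,\dots,x_k\in G$ uniformly and independently, where $k\ge C\log q$, and put $S=\{x_1^{\pm1},\dots,x_k^{\pm1}\}$. With probability at least $1-q^{-n}$, we have $\gen S\ge\SCl_n(q)$ and
\[
  \diam\Cay(\gen S,S)\le O(pn^4\log^2q)+|G:\SCl_n(q)|\le q^2n^5.
\]
\end{theorem}

As in \cite{EJ}, Babai's bound follows for $\SL_n(p)$ with $p$ bounded and three random generators, and for $\SCl_n(q)$ with $q^C$ random generators (when $q>n$ one uses the Alon--Roichman theorem~\cite{AR}).

The proofs in \cite{EJ} first find an element of minimal degree by a second moment argument, the ``$xw(y,z)$ trick'', which is fed by the character bounds of Guralnick, Larsen and Tiep~\cite{GLT1,GLT2}. The first theorem is then completed by a generation criterion and Halasi's theorem on generating sets containing a transvection~\cite{Hal}. The second is completed by a long trace-method analysis of Schreier graphs and the covering theorem of Liebeck and Shalev~\cite{LS01}. Halasi's theorem has since been generalized~\cite{GHS,Ebe,JM}. In combination with \cite{EJ} this extends Theorem~\ref{thm:three} to all non-orthogonal groups, an extension which we do not treat.

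We keep the second moment argument and need none of the other results just listed. The only inputs are textbook facts about classical groups and their forms, elementary character theory, and the Chevalley--Warning theorem. Three observations make this possible.
\begin{enumerate}[1.]
\item A short word in two random elements almost always conjugates some large classical subgroup to a subgroup commuting with it. For such an element, an exponential bound on character ratios can be proved in a page.
\item The saving $e^{-cn}$ in the second moment argument multiplies over independent pairs of generators. With $O(\log q)$ pairs we can therefore hit any set of density $q^{-O(n)}$, such as one large conjugacy class, or one point of a small conjugacy class. This replaces the trace method.
\item With three generators, the transvection is obtained as a power of an element $g$, and it pays to keep $g$. Conjugation by $g$ quickly produces all transvections with a given centre. This replaces Halasi's theorem and proves generation at the same time.
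\end{enumerate}

Several ingredients are borrowed. Exposing a trajectory one step at a time goes back to Broder and Shamir~\cite{BrS}, and was done for classical groups in \cite{LS19} and \cite[Section~3]{EJ}. The case $L=1$ of Proposition~\ref{prop:hit} is essentially the trick of \cite[Section~6]{EJ}, which descends from \cite{BBS,EV}. The set $\CC$ in Subsection~\ref{sec:three} is that of \cite[Section~7.1]{EJ}, after \cite{EV}, and commutators of transvections are used there as in \cite{Hal}. The Cauchy--Schwarz step in Theorem~\ref{thm:char} is familiar from Bekka's work on character rigidity~\cite{Bek}. Restriction to products of smaller classical groups was used to bound characters in \cite{LST}, and products of random conjugates in \cite{LT}. The bounds of \cite{LT} are much stronger than Theorem~\ref{thm:char}, whose interest lies in its proof.

\subsection*{Reader's guide}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:words} produces the commuting subgroups, Section~\ref{sec:char} proves the character bound, and Section~\ref{sec:hit} turns it into a statement about hitting sets. The two theorems are deduced in Section~\ref{sec:diam}. The intermediate results \cite[Theorems~1.1 and~1.3]{EJ} are not needed on this route, but they also follow quickly, as Appendix~\ref{sec:app} shows.

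\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All implied constants, and all positive constants $c$ and $C$, are absolute. The values of $c$ and $C$ may change from line to line, and $X\ll Y$ means $X=O(Y)$. We assume throughout that $n$ is sufficiently large; in Theorem~\ref{thm:three} this is forced by taking $c$ small. Random choices are uniform and independent. For $w$ in the free group $F_2$ and $y,z\in G$ we write $\bar w=w(y,z)$.

\subsection{Classical groups}
Let $V=\F_q^n$. The group $\GCl(V)$ is either $\GL(V)$ (the \emph{linear case}) or the isometry group of a nondegenerate alternating, quadratic or hermitian form. As in \cite{EJ}, $q$ is a square in the unitary case, and $q$ is odd in the odd-dimensional orthogonal case. Let $f$ be the associated sesquilinear form, linear in its first variable. In the linear case we put $f=0$, so that all subspaces are totally singular and all linear isomorphisms are isometries. Throughout,
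\[
  G'=\SCl(V)\le G\le\GCl(V).
\]

A \emph{splitting} is a decomposition of $V$ as a direct sum of mutually orthogonal subspaces, its \emph{summands}. Given a splitting $V=W\oplus W'$, we regard $\GCl(W)$ as a subgroup of $\GCl(V)$ acting trivially on $W'$, and we call $G'\cap\GCl(W)$ a \emph{block subgroup} of dimension $\dim W$. The \emph{degree} of $g\in\GL(V)$ is the rank of $g-1$.

We use the following standard facts; see \cite[Chapter~7]{Asch} or \cite[Chapter~2]{KL}.
\begin{enumerate}[(F1)]
\item Every isometry between subspaces of $V$ extends to an element of $\GCl(V)$ (Witt's lemma). A subspace of dimension $r$ lies in a summand of dimension at most $2r$. A summand $U$ embeds isometrically in every summand of dimension at least $\dim U+2$.
\item The group $G'$ is quasisimple, and $\GCl(V)/G'$ is abelian of order at most $q+1$. If $W$ is a summand of dimension at least $2$ then $\GCl(W)$ maps onto this quotient. For $\dim W$ large the kernel is $\SCl(W)$.
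\item There is a totally singular subspace of dimension at least $n/2-1$. For $2j\le n-2$ there is a \emph{hyperbolic} summand $E\oplus E'$, with $E$ and $E'$ totally singular of dimension $j$. The group $\GL(E)$ embeds in $\GCl(E\oplus E')$, acting on $E'$ by the dual action (twisted by the field involution in the unitary case).
\item The group $G'$ is generated by two subgroups whose elements have degree at most $2$.
\item Every nontrivial irreducible character of $G'$ has degree at least $2^{n/4}$.
\end{enumerate}
For (F4), take the unipotent radicals of the stabilizer of a singular point and of an opposite parabolic subgroup. They generate a noncentral normal subgroup, hence all of $G'$. Fact (F5) is a weak form of the Landazuri--Seitz bound~\cite{LaS}. To see it, note that by (F3) the group $G'$ contains $\F_q^{j-1}\rtimes\SL_{j-1}(q)$ with $j=\lfloor n/2\rfloor-1$. The noncentral subgroup $\F_q^{j-1}$ acts nontrivially in every nontrivial representation of $G'$, and its $q^{j-1}-1$ nontrivial characters are all conjugate.

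We also use the Chevalley--Warning theorem in the following form \cite[Theorem~6.11]{LN}: if polynomials in $N$ variables over $\F_q$ have degrees summing to $D<N$ and have a common zero, then they have at least $q^{N-D}$ common zeros.

\begin{lemma}\label{lem:block}
Let $H$ be a block subgroup of dimension at least $4r+2$. If $t_1,\dots,t_r\in G'$ have degree at most $2$, then some $G'$-conjugate of $H$ contains them all.
\end{lemma}

\begin{proof}
Let $I$ be the sum of the images of the maps $t_i-1$, and $K$ the intersection of their kernels. There is a splitting $V=U\oplus U'$ with $I\le U$, $U'\le K$ and $\dim U\le4r$. Indeed, if $f\ne0$ then $K=I^\perp$ and (F1) applies. In the linear case let $U'$ be a complement to $I\cap K$ in $K$, and let $U\ge I$ be a complement to $U'$ in $V$.

Let $V=W\oplus W'$ be the splitting that defines $H$. By (F1), or directly in the linear case, some $a\in\GCl(V)$ satisfies $aU\le W$ and $aU'\ge W'$. Multiplying $a$ on the left by an element of $\GCl(W)$, we may assume by (F2) that $a\in G'$. Then $at_ia^{-1}\in H$ for all $i$.
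\end{proof}

\section{Word maps and displaced subspaces}\label{sec:words}

In this section $y,z\in G$ are random.

\subsection{Trajectories}

\begin{lemma}\label{lem:traj}
Let $v_1,v_2\in V$ be linearly independent, and fix a set of distinct words $w\in F_2$ of total length at most $n/50$. With probability at least $1-q^{-n/4}$, all the vectors $\bar wv_1$ and $\bar wv_2$ are linearly independent.
\end{lemma}

\begin{proof}
Enlarge the set of words so that it contains $1$ and is closed under taking suffixes. There are then $N\le n/20$ vectors to consider. Reveal them one at a time, in order of word length. Suppose that the vectors revealed so far are independent, with span $U$. The next vector is $\bar\xi v$, where $\xi$ is a letter and $v=\bar wv_i$ has been revealed.

All that we know about $\bar\xi$ is its restriction to the span $D$ of those $\bar{w'}v_j$ for which both $\bar{w'}v_j$ and $\bar{\xi w'}v_j$ have been revealed. The vector $v$ is not one of these, so $v\notin D$. Conditionally on the past, $\bar\xi$ is uniform on a coset of the pointwise stabilizer $G_D$, so $\bar\xi v$ is uniform on a set of size $|G_Dv|$.

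By (F3) there is a totally singular subspace $E$ orthogonal to $U$, with $E\cap U=0$ and $\dim E\ge n/2-1-2N$. For $e\in E$, the map that fixes $D$ pointwise and sends $v$ to $v+e$ is an isometry, so it extends to an element of $\GCl(V)$. As $G$ has index at most $q^2$ in $\GCl(V)$, we get $|G_Dv|\ge q^{n/2-3-2N}$. Thus $\bar\xi v\in U$ with probability at most $q^{3N+3-n/2}$. The total probability of failure is at most $Nq^{3N+3-n/2}\le q^{-n/4}$.
\end{proof}

\subsection{Displacement}
Say that $g\in\GCl(V)$ \emph{displaces} the splitting $V=W\oplus W'$ if
\[
  gW+g^{-1}W\le W'.
\]
We call $\dim W$ the dimension of the splitting. In this situation the block subgroup $H=G'\cap\GCl(W)$ commutes with $g^{-1}Hg$. Indeed, $(h-1)(h'-1)=(h'-1)(h-1)=0$ for $h\in H$ and $h'\in g^{-1}Hg$.

\begin{lemma}\label{lem:displace}
Let $g\in G$, and suppose that every nontrivial $\F_q$-linear combination of $g^{-1},1,g,g^2$ has rank at least $s$. Then $g$ displaces a splitting of dimension at least $(s-10)/9$.
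\end{lemma}

\begin{proof}
Choose a subspace $A$ of largest dimension $m$ such that
\begin{enumerate}[(i)]
\item the sum $Y=g^{-1}A+A+gA+g^2A$ is direct, and
\item $A$ is orthogonal to $A+gA+g^2A$.
\end{enumerate}
Consider the vectors $a$ that are orthogonal to $g^iA$ for $|i|\le2$ and satisfy $f(a,g^ia)=0$ for $i=0,1,2$. By Chevalley--Warning, applied over $\F_{\sqrt q}$ in the unitary case, there are at least $q^{n-5m-6}$ of them. For each one, $A+\gen a$ satisfies (ii). By maximality, therefore, $Ta\in Y$ for some nontrivial combination $T$ of $g^{-1},1,g,g^2$. At most $q^4q^{4m}q^{n-s}$ vectors have this property. Comparing the two counts gives $9m\ge s-10$.

In the linear case take $W=A$, and let $W'$ be a complement containing $gA+g^{-1}A$. Otherwise let $a_1,\dots,a_m$ be a basis of $A$. By (i) there are vectors $b_1,\dots,b_m$ orthogonal to $g^{-1}A+gA+g^2A$ with $f(a_i,b_j)=\delta_{ij}$. Put
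\[
  b_i'=b_i+gc_i,\qquad\text{where}\quad c_i=-\sum_jf(b_i,gb_j)a_j\in A.
\]
By (ii), the $b_j'$ are orthogonal to $g^{-1}A+gA$ and satisfy $f(a_i,b_j')=\delta_{ij}$, and
\[
  f(b_i',gb_j')=f(b_i,gb_j)+f(c_i,b_j)=0.
\]
Hence $W=A+\gen{b_1',\dots,b_m'}$ is nondegenerate and orthogonal to $gW$, so $g$ displaces $W\oplus W^\perp$.
\end{proof}

\begin{proposition}\label{prop:word}
Let $w\in F_2$ be nontrivial of length at most $n/200$. With probability at least $1-2q^{-n/8}$, the element $\bar w$ displaces a splitting of dimension at least $n/100$.
\end{proposition}

\begin{proof}
Count the vectors $v$ for which $\bar w^{-1}v,v,\bar wv,\bar w^2v$ are dependent. By Lemma~\ref{lem:traj} the expected count is at most $2q^{3n/4}$. If some nontrivial combination of $\bar w^{-1},1,\bar w,\bar w^2$ has rank less than $n/8$, then the count exceeds $q^{7n/8}$. Now apply Markov's inequality and Lemma~\ref{lem:displace}.
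\end{proof}

\section{Expected values of characters}\label{sec:char}

Fix a nonlinear character $\chi\in\Irr G$, afforded by a unitary representation $\rho$. Since $G'$ is normal and $G/G'$ is abelian, $G'$ fixes no nonzero vector. For $H\le G$ let $\rho^H$ denote the space of $H$-fixed vectors.

\begin{lemma}\label{lem:fixed}
If $H$ is a block subgroup of dimension at least $4r+2$, then $\dim\rho^H\le(3/4)^r\chi(1)$.
\end{lemma}

\begin{proof}
The fixed spaces of the two subgroups in (F4) intersect trivially, so one of them has dimension at most $\chi(1)/2$. This dimension is the average of $\chi$ over the subgroup. Hence some $t\in G'$ of degree at most $2$ satisfies $\opr{Re}\chi(t)\le\chi(1)/2$.

Let $t_1,\dots,t_r$ be random $G$-conjugates of $t$. Put $M_i=(1+\rho(t_i))/2$ and $M=M_r\cdots M_1$. By Schur's lemma, $\E M_i^*M_i$ is the scalar
\[
  \theta=\frac12\left(1+\frac{\opr{Re}\chi(t)}{\chi(1)}\right)\le\frac34,
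\]
so by independence $\E\tr M^*M=\theta^r\chi(1)$. On the other hand, by Lemma~\ref{lem:block} the $t_i$ always lie in a common conjugate of $H$. Thus $M$ is the identity on a subspace of dimension $\dim\rho^H$, and $\tr M^*M\ge\dim\rho^H$.
\end{proof}

\begin{theorem}\label{thm:char}
If $g\in G$ displaces a splitting of dimension $m\ge C$, then $|\chi(g)|\le e^{-cm}\chi(1)$.
\end{theorem}

\begin{proof}
Let $H\cong\SCl_m(q)$ be the corresponding block subgroup. The operator $X=\E_{h\in H}\,\rho(hgh^{-1})$ has trace $\chi(g)$, so by Cauchy--Schwarz
\[
  \frac{|\chi(g)|^2}{\chi(1)}\le\tr X^*X=\E_{h\in H}\,\chi(g^{-1}hg\,h^{-1}).
\]
Since $H$ commutes with $g^{-1}Hg$, the map $(h_1,h_2)\mapsto\rho(g^{-1}h_1g\,h_2)$ is a representation of $H\times H$. Write its character as $\sum m_{\alpha\beta}\,\alpha(h_1)\beta(h_2)$, with $\alpha,\beta\in\Irr H$. By orthogonality of characters, the average above equals $\sum_\alpha m_{\alpha\alpha}$.

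The trivial character contributes $m_{11}\le\dim\rho^H$. The others contribute at most $2^{-m/2}\chi(1)$, by (F5) for $H$ and the inequality $\sum_\alpha m_{\alpha\alpha}\alpha(1)^2\le\chi(1)$. Lemma~\ref{lem:fixed} now gives
\[
  \frac{|\chi(g)|^2}{\chi(1)^2}\le(3/4)^{\lfloor(m-2)/4\rfloor}+2^{-m/2}.\qedhere
\]
\end{proof}

Combining this with Proposition~\ref{prop:word} gives the estimate we need.

\begin{corollary}\label{cor:expected}
If $w\in F_2$ is nontrivial of length at most $n/200$, and $y,z\in G$ are random, then $\E|\chi(\bar w)|\le e^{-cn}\chi(1)$.\qed
\end{corollary}

\section{Reaching a subset: iterating the \texorpdfstring{$xw(y,z)$}{xw(y,z)} trick}\label{sec:hit}

Let $\xi_1,\xi_2$ generate $F_2$. The commutators $[\xi_1,\xi_2]$ and $[\xi_1^{-1},\xi_2]$ do not commute, so they generate a free group of rank two. Let $\UU$ be the set of products of $\ell=\lfloor n/1600\rfloor$ factors, each equal to one of these two commutators. Then $|\UU|=2^\ell$, the sets $\UU$ and $\UU^{-1}$ are disjoint, and each $u\in\UU$ has length at most $n/400$ and takes its values in $G'$.

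\begin{proposition}\label{prop:hit}
There is a constant $\gamma>0$ with the following property. Let $G$ act on a finite set, let $\Omega$ be a $G'$-orbit, and let $X\subseteq\Omega$ have density $\delta>0$. Let $\omega\in\Omega$ and $y_1,z_1,\dots,y_L,z_L\in G$ be random, and let $Z$ be the proportion of tuples $(u_1,\dots,u_L)\in\UU^L$ for which
\[
  u_L(y_L,z_L)\cdots u_1(y_1,z_1)\,\omega\in X.
\]
Then $\P(Z\le\delta/2)\le4\delta^{-1}e^{-\gamma Ln}$.
\end{proposition}

\begin{proof}
Put $\adj_i=|\UU|^{-1}\sum_{u\in\UU}u(y_i,z_i)^{-1}\in\C[G]$. The law of $(y_i,z_i)$ is invariant under conjugation, so $\E\adj_i^*\adj_i$ is central in $\C[G]$. On an irreducible module with nonlinear character $\chi$ it therefore acts as the scalar
\[
  \frac1{|\UU|^2}\sum_{u,u'\in\UU}\frac{\E\chi(\bar u\,\bar{u'}^{\,-1})}{\chi(1)}\le2^{-\ell}+e^{-cn}\le e^{-\gamma n},
\]
by Corollary~\ref{cor:expected}.

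The functions on our $G$-set that sum to zero over every $G'$-orbit form a $G$-module with no linear constituent. Hence $\E\|\adj_iF\|_2^2\le e^{-\gamma n}\|F\|_2^2$ for every fixed $F$ in this module. Start with $F=1_X-\delta1_\Omega$, for which $\|F\|_2^2\le\delta|\Omega|$, and apply this bound $L$ times, using independence. Since $Z-\delta=(\adj_1\cdots\adj_LF)(\omega)$, we obtain
\[
  \E(Z-\delta)^2\le\delta e^{-\gamma Ln}.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\section{Diameter of the Cayley graph}\label{sec:diam}

If every element of some coset of $G'$ has length at most $D$, then $\gen S\ge G'$ and $\diam\Cay(\gen S,S)\le D+|G:G'|$. So in each theorem it is enough to cover one coset.

\subsection{\texorpdfstring{$\GL_n(p)$}{GL(n,p)} and three random elements}\label{sec:three}

We prove Theorem~\ref{thm:three}. Let $d=\lceil C_1\log n\rceil$ for a large constant $C_1$, and write $n-3=jd+r$ with $0\le r<d$. Let $\CC$ be the set of conjugates in $\GL_n(p)$ of the block diagonal matrices
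\[
  \begin{pmatrix}1&1\\0&1\end{pmatrix}\oplus(\lambda)\oplus I_r\oplus B_1\oplus\dots\oplus B_j,
\]
where $\lambda\in\F_p^\times$ and the $B_i$ are companion matrices of distinct irreducible polynomials of degree $d$.

There are at least $p^d/2d\ge j$ monic irreducible polynomials of degree $d$, and hence at least $(p^d/2n)^j$ sets of $j$ of them. For each set we can choose $\lambda$ to obtain any given determinant, and the resulting matrix has centralizer of order at most $p^{jd+(d+2)^2}$. So the density $\delta$ of $\CC$ in any coset of $\SL_n(p)$ satisfies
\begin{equation}\label{eq:density}
  \delta\ge(2n)^{-n/d}p^{-(d+2)^2}\ge e^{-\gamma n/2},
\end{equation}
provided that $C_1$ is large and the constant in the hypothesis $\log p<cn/\log^2n$ is then taken small. Note also that $n\le p^d\le e^{O(n/\log n)}$.

\begin{lemma}\label{lem:finish}
Fix $g\in\CC$, and let $y,z\in G$ be random. With probability at least $1-e^{-cn}$, every element of $\SL_n(p)$ has length $O(n^3p^{d+1})$ with respect to $\{g^{\pm1},y^{\pm1},z^{\pm1}\}$.
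\end{lemma}

\begin{proof}
The element $t=g^{p^d-1}$ is a transvection $1+v\otimes\phi$, where $\phi\in V^*$, $\phi(v)=0$ and $gv=v$. Let $R$ be the set of vectors outside $\gen v$ that lie in some primary component of $g$. These components have dimension at most $d+2$, so $|R|\le np^{d+2}=e^{o(n)}$.

\emph{Step 1. With probability $1-e^{-cn}$, for each $a\in R$ there is $\psi_a\in V^*$ with $\psi_a(v)=0\ne\psi_a(a)$ such that $1+v\otimes\psi_a$ has length $O(p^d)$.}

By the bound on $|R|$ it suffices to treat a single $a$. If $\phi(a)\ne0$ take $\psi_a=\phi$. Otherwise call $u\in\UU$ \emph{successful} if
\[
  \phi(\bar uv)=0,\qquad\phi(\bar u^{-1}v)=1,\qquad\phi(\bar ua)=1.
\]
For such a $u$, put $\psi_a=\phi\circ\bar u$, $N=t-1$ and $N'=\bar u^{-1}N\bar u$. Then $N'N=0$ and $NN'=v\otimes\psi_a$. Hence the commutator of $t$ and $\bar u^{-1}t\bar u$ is
\[
  (1+N)(1+N')(1-N)(1-N')=1+v\otimes\psi_a,
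\]
and it has length $O(p^d)$.

We bound the probability that no $u$ is successful. The law of $(y,z)$ is invariant under conjugation by $\GL(V)$, so this probability is the same for all nonzero functionals $\phi$ vanishing at $v$ and $a$. For $\phi=0$ it equals $1$. For an upper bound we may therefore take $\phi$ at random from the annihilator of $\gen{v,a}$.

For distinct $u,u'\in\UU$, apply Lemma~\ref{lem:traj} to the vectors $v,a$ and the words $1,u^{\pm1},u'^{\pm1}$. Except with probability $p^{-n/4}$, the six vectors that decide the success of $u$ and $u'$ are independent modulo $\gen{v,a}$, and then the values of $\phi$ on them are uniform and independent. So each word is successful with probability $p^{-3}+O(p^{-n/4})$, and each pair with probability $p^{-6}+O(p^{-n/4})$. By Chebyshev's inequality, the probability of no success is $O(p^32^{-\ell}+p^{6-n/4})\le e^{-cn}$.

\emph{Step 2. Given Step 1, all transvections with centre $\gen v$ have length $O(np^{d+1})$.}

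Conjugating by powers of $g$, we find that $1+v\otimes(\psi_a\circ g^i)$ has length $O(p^d)$ for $a\in R$ and $0\le i<n$. The common kernel of the functionals $\psi_a\circ g^i$ is $g$-invariant by Cayley--Hamilton, so it is the sum of its intersections with the primary components. It contains $v$ and avoids $R$, so it equals $\gen v$. Thus every $\psi$ with $\psi(v)=0$ is an $\F_p$-linear combination of $n-1$ of these functionals, and $1+v\otimes\psi$ is a product of at most $np$ of the corresponding transvections.

\emph{Step 3.} Since $G$ is transitive on the $N_i\ge p^{n-1}$ subspaces of each dimension $0<i<n$, the group $\gen{y,z}$ is reducible with probability at most $\sum_iN_i^{-1}\le np^{1-n}$. Suppose it is irreducible. Then the span of $\{\bar wv:|w|\le i\}$ grows strictly with $i$ until it is $V$, so $V$ has a basis of vectors $\bar wv$ with $|w|<n$. Conjugating the transvections of Step 2 by these $\bar w$, we see that all elementary transvections in this basis have length $O(np^{d+1})$. By Gaussian elimination, every element of $\SL_n(p)$ is a product of $O(n^2)$ of them.
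\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Condition on the coset $\Omega=G'x$, and let $\delta$ be the density of $\CC$ in $\Omega$. Apply Proposition~\ref{prop:hit} to the left regular action, with $L=1$ and $\omega=x$. By \eqref{eq:density}, except with probability $4e^{-\gamma n/2}$, the proportion of $u\in\UU$ with $\bar ux\in\CC$ exceeds $\delta/2$.

Call $u$ \emph{bad} if $g=\bar ux$ lies in $\CC$ but the conclusion of Lemma~\ref{lem:finish} fails for $(g,y,z)$. For fixed $u$, the element $\bar ux$ is uniform in $\Omega$ and independent of $(y,z)$, so $u$ is bad with probability at most $\delta e^{-cn}$. By Markov's inequality, except with probability $2e^{-cn}$, the proportion of bad words is less than $\delta/2$.

Outside these two events, some $g=\bar ux\in\CC$ satisfies the conclusion of the lemma. As $g$ has length at most $n$, every element of $\SL_n(p)$ has length $O(n^4p^{d+1})=n^{O(\log p)}$.
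\end{proof}

\subsection{Classical groups and \texorpdfstring{$C\log q$}{C log q} random elements}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Fix an even constant $m$ for which Theorem~\ref{thm:char} gives $|\chi(g)|\le\chi(1)/2$, and choose $j\in\{2,3\}$ different from $p$. By (F3) there is a splitting
\[
  V=W_0\oplus W_1\oplus\dots\oplus W_j\oplus Y
\]
in which $\dim W_0\in\{2,3\}$, the summands $W_1,\dots,W_j$ are hyperbolic of dimension $m$, and $Y=E\oplus E'$ is hyperbolic. Let $g_1$ be an isometry of order $j$ of $W_1\oplus\dots\oplus W_j$ that permutes these summands cyclically. Let $g_2\in\GCl(Y)$ act as a single unipotent Jordan block on each of $E$ and $E'$. Condition on the coset $G'x_1$, and use (F2) to choose $g_0\in\GCl(W_0)$ so that $g=g_0g_1g_2\in G'x_1$.

Let $P<pn$ be the least power of $p$ with $P\ge n$. Put $t=g^P=g_0^Pg_1^P$, and let $K$ be the conjugacy class of $t$ in $G$. We record three properties.
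\begin{enumerate}[(a)]
\item The class $g^G$ has density at least $q^{-O(n)}$ in $G'x_1$. Indeed, $V$ is generated as an $\F_q[g]$-module by $O(1)$ vectors, and an element centralizing $g$ is determined by their images.
\item The class $K$ is a single $G'$-class, and $|K|\le q^{O(n)}$. The first claim follows from (F2), since $\GCl(Y)$ centralizes $t$. The second holds because $t$ has degree $O(1)$.
\item We have $|\chi(t)|\le\chi(1)/2$ for all nonlinear $\chi\in\Irr G$. Indeed, $P$ is prime to $j$, so $t$ displaces the splitting of $V$ into $W_1$ and the sum of the other summands.
\end{enumerate}

Let $L=\lceil C_2\log q\rceil$ for a large constant $C_2$. We apply Proposition~\ref{prop:hit} twice, each time with $x_2,\dots,x_{2L+1}$ as the $L$ pairs. The words in that proposition have length at most $Ln$.

First take the left regular action, with $\omega=x_1$ and $X=g^G$. By (a), except with probability $q^{O(n)}e^{-\gamma Ln}$, some conjugate of $g$ has length at most $Ln+1$. Its $P$th power is an element of $K$ of length $O(pLn^2)$.

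Next take the conjugation action, with $\Omega=K$ and $X$ a single point, and sum over all choices of $\omega$ and $X$. Except with probability $4|K|^3e^{-\gamma Ln}$, any two elements of $K$ are conjugate by a word of length at most $Ln$. By (b), the two exceptional probabilities add up to at most $q^{-n}$ if $C_2$ is large. Outside these events, every element of $K$ has length $O(pLn^2)$.

Finally let $N=\lceil\log_2|G|\rceil\ll n^2\log q$, and let $a\in t^NG'$. By the Frobenius formula, a product of $N$ random elements of $K$ equals $a$ with probability
\[
  \frac1{|G|}\sum_{\chi\in\Irr G}\chi(1)\left(\frac{\chi(t)}{\chi(1)}\right)^N\bar{\chi(a)}.
\]
Each linear character contributes $1$ to the sum. By (c), the nonlinear characters together contribute less than $2^{-N}|G|\le1$ in absolute value. Hence $a\in K^N$. So every element of the coset $t^NG'$ has length $O(pLn^2N)=O(pn^4\log^2q)$.
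\end{proof}

\appendix

\section{Expansion and elements of minimal degree}\label{sec:app}

Nothing above depends on this appendix, which recovers the two intermediate theorems of \cite{EJ}.

\subsection{Expansion}
The proof of the next result combines Corollary~\ref{cor:expected} with the method of Ahlswede and Winter~\cite{AW}, which was applied to random Cayley graphs in \cite{LR}.

\begin{theorem}
Let $G=\Cl_n(q)$ act on a set $\Omega$ on which $G'$ is transitive, and let $x_1,\dots,x_k\in G$ be random, where $k\ge C(1+n^{-1}\log|\Omega|)$. With probability at least $1-e^{-cnk}$, the operator $\frac1{2k}\sum_i(x_i+x_i^{-1})$ has norm at most $1-c$ on the functions on $\Omega$ of mean zero.
\end{theorem}

\begin{proof}
Discarding a generator if necessary, assume that $k=2L$. Group the generators in pairs, and let $B_1,\dots,B_L$ be the corresponding operators $\frac14(y+y^{-1}+z+z^{-1})$ on functions of mean zero. Let $s$ be the largest even integer not exceeding $n/200$. A simple random walk of length $s$ in $F_2$ ends at $1$ with probability at most $(\sqrt3/2)^s$ \cite{Kes}. So Corollary~\ref{cor:expected} and Schur's lemma give $\|\E B_i^s\|\le e^{-3\eta n}$ for some constant $\eta\in(0,1/2)$. For $|\lambda|\le1$ we have
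\[
  e^{\pm n\lambda}\le e^{(1-\eta)n}+e^n(1-\eta)^{-s}\lambda^s,
\]
and hence $\|\E e^{\pm nB_i}\|\le2e^{(1-\eta)n}$. Applying the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for hermitian $X,Y$ once for each $i$, we get
\[
  \E\tr e^{\pm n(B_1+\dots+B_L)}\le|\Omega|\bigl(2e^{(1-\eta)n}\bigr)^L.
\]
By Markov's inequality, $\|L^{-1}\sum_iB_i\|\ge1-\eta/2$ with probability at most $2|\Omega|(2e^{-\eta n/2})^L\le e^{-cnk}$.
\end{proof}

If $r\le n/2-1$ then $G'$ is transitive on each $G$-orbit in $V^r$, by (F1) and (F2). So $Cr\log q$ random generators give a uniform spectral gap on all these orbits at once. This contains \cite[Theorem~1.3]{EJ}, where $r<cn^{1/3}$ and $k\ge q^{Cr^3}$.

\subsection{Minimal degree}

\begin{theorem}[{\cite[Theorem~1.1]{EJ}}]
Let $G=\Cl_n(q)$ with $\log q<cn/\log^2n$, and let $x,y,z\in G$ be random. With probability at least $1-e^{-cn}$, some word of length $n^{O(\log q)}$ in $x,y,z$ is a nontrivial element of $G'$ of minimal degree.
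\end{theorem}

\begin{proof}
Let $d=\lceil C_1\log n\rceil$. Put $\kappa=2$ for orthogonal groups in characteristic $2$, and $\kappa=1$ otherwise. By Proposition~\ref{prop:hit} with $L=1$, it suffices to find in each coset of $G'$ a set of density at least $e^{-\gamma n/2}$ whose $\kappa(q^d-1)$th powers have minimal degree. In the linear case the set $\CC$ works, with $q$ in place of $p$.

In the other cases we use the construction of \cite[Section~7.2]{EJ}. Take a splitting $V=W_0\oplus W_1\oplus W_2\oplus(E\oplus E')$, where $W_0$ and $W_1$ are hyperbolic of dimensions $2$ and $6$, $\dim W_2\le2d+1$, and $E\oplus E'$ is hyperbolic with $\dim E=jd$. Call two irreducible polynomials dual if a companion matrix of one, acting on $E$, induces a matrix with the other as characteristic polynomial on $E'$. Only $O(q^{d/2})$ polynomials of degree $d$ are self-dual, so we can fix a family of at least $cq^d/d$ monic irreducible polynomials of degree $d$ that is disjoint from its dual. Define $g$ as follows.
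\begin{itemize}
\item On $E$ it is the sum of the companion matrices of $j$ distinct members of the family, and on $E'$ it acts as in (F3). On $W_2$ it is trivial.
\item On $W_1$ it is a transvection in the symplectic and unitary cases. In the orthogonal case it is the element given by (F3) from a unipotent element of $\GL_3(q)$ whose $\kappa$th power is a transvection.
\item On $W_0$ it has order dividing $\kappa(q-1)$, and is chosen to put $g$ in the required coset. This is possible using diagonal matrices in the unitary case and the dihedral group $\GCl(W_0)$ in the orthogonal case.
\end{itemize}
Then $g^{\kappa(q^d-1)}$ has minimal degree. An element centralizing $g$ preserves its primary components, and its action on $E$ determines its action on $E'$, so $|C_G(g)|\le q^{jd+O(d^2)}$. Different sets of polynomials give different classes. As in \eqref{eq:density}, the union of these classes has density at least $(Cn)^{-n/d}q^{-O(d^2)}\ge e^{-\gamma n/2}$.
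\end{proof}

\end{document}
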